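\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}

\title[A short proof of a uniqueness property of tangent flows]{A short proof of a uniqueness property of high multiplicity tangent flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bernstein and Wang showed that if a closed embedded surface in $\Real^3$, moving by mean curvature, has a multiple of a plane, cylinder or sphere as a tangent flow at its first singular time, then every tangent flow at that point is a rotation of this one. Their argument rests on the rigidity theorem of Colding-Ilmanen-Minicozzi. In this note, we give a proof in which that theorem is replaced by an elementary integral identity for self-shrinkers.
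\end{abstract}
\maketitle

\section{Introduction}
A family of hypersurfaces $M_t\subset\Real^{n+1}$ is a \emph{mean curvature flow} if it moves with velocity
\[
 \frac{dx}{dt}=-H\nu,
\]
where $\nu$ is a unit normal and $H=\operatorname{div}\nu$. A closed hypersurface can flow smoothly only up to a finite time $T$. By Huisken's monotonicity formula \cite{H}, parabolic dilations of the flow about a point $(x_0,T)$ have weak subsequential limits, and these shrink self-similarly -- see \cite{I}. The limits are the \emph{tangent flows} at $(x_0,T)$. Their construction allows them to have multiplicity and to vary with the subsequence.

The purpose of this note is to give a short proof of the following theorem of Bernstein-Wang \cite[Theorem 1.1]{BW}.
\begin{thm}\label{thm:main}
Let $M_t\subset\Real^3$, $0\le t<T$, be closed embedded surfaces flowing smoothly by mean curvature, and let $(x_0,T)$ be a singular point. Assume that one tangent flow at $(x_0,T)$ is $m[\sqrt{-t}\,\Gamma]$, where $m\ge1$ is an integer and $\Gamma$ is a rotation of $\Sph^k\times\Real^{2-k}$ for some $0\le k\le2$. Then each tangent flow at $(x_0,T)$ is $m[\sqrt{-t}\,O\Gamma]$ for some $O\in SO(3)$.
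\end{thm}

The main difficulty is to show that the cylinder is isolated, modulo rotations, among self-shrinkers. The cylinder has a Jacobi field that does not come from a rotation, and a shrinker that is close to it on a large ball could be complicated outside that ball. In \cite{BW}, isolation is quoted from Colding-Ilmanen-Minicozzi \cite{CIM}, while the plane and the sphere are handled by theorems of Brakke and Huisken. The proof in \cite{CIM} enlarges the cylindrical region indefinitely, by alternating Brakke's regularity theorem with estimates for $A/H$, and ends with the classification of mean convex shrinkers. Other proofs of isolation are due to Zhu \cite{Z}, by a perturbative \L ojasiewicz inequality, to Ghosh \cite{G}, by comparison flows and a three-annulus lemma, and to Bamler-Lai \cite{BL}, by their PDE-ODI principle.

Stronger results than Theorem \ref{thm:main} are now available, with much longer proofs. Bamler-Kleiner \cite{BK} showed that $m=1$ -- see also Sun-Wang-Xue \cite{SWX} -- and Colding-Minicozzi \cite{CMUniq} showed that the axis of a multiplicity one cylinder is unique. Uniqueness of all tangent flows at the first singular time is announced in \cite{O}.

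We use none of these results. Instead, we observe that on any self-shrinker each component $\nu_j$ of the unit normal satisfies
\begin{equation}\label{eqn:intro}
 \int_\Sigma |x|^2\,\nu_j^2\,e^{-|x|^2/4}=2n\int_\Sigma \nu_j^2\,e^{-|x|^2/4}.
\end{equation}
Suppose that a sequence of shrinkers converges to a cylinder, and that the axial component of their normals is not identically zero. Normalize this component in the Gaussian $L^2$ norm. By \eqref{eqn:intro}, none of the norm escapes to infinity, and the limit has second moment at most $2n$. For the right choice of axis, the limit is a linear function on the axis, and such a function has second moment $2n+4$. Hence the shrinkers split off the axis, which leaves an easy problem on a compact sphere. This argument needs no iteration and no curvature estimate at large distances, and it treats the plane, cylinder and sphere together.

Beyond linear elliptic theory, we quote two results, both of which are also needed in \cite{BW}. They are the classical compactness theorem for minimal surfaces of bounded area and genus, and Ilmanen's theorem that tangent flows in $\Real^3$ have smooth support. They are stated below as Theorems \ref{thm:cpct} and \ref{thm:ilmanen}. The overall scheme, isolation followed by a continuity argument, is that of \cite{CIM} and \cite{BW}. Normalizing a small quantity and ruling out its concentration is a standard method -- see Simon \cite{S} and, for mean curvature flow, \cite{G} and Fang-Han \cite{FH}, who also control the Gaussian tail by a second moment. What appears to be new is the use of \eqref{eqn:intro}, which supplies both the non-concentration and the contradiction.

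\section{Notation}
Write $\Phi=e^{-|x|^2/4}$. For a hypersurface $\Sigma\subset\Real^{n+1}$, let $[\Sigma]$ be the restriction of $\cH^n$ to $\Sigma$ and let $\cF[\Sigma]=\int_\Sigma\Phi$. In this note a \emph{shrinker} is a smooth, properly embedded, possibly disconnected hypersurface without boundary which solves
\[
 H=\tfrac12\,x\cdot\nu
\]
and satisfies $\cH^n(\Sigma\cap B_r)\le Cr^n$ for some $C$ and all $r>0$. Shrinkers are minimal in the metric $\Phi^{2/n}g_{\Real^{n+1}}$. For $0\le k\le n$, set
\[
 \Gamma_k=\Sph^k\times\Real^{n-k}=\{(z,y)\in\Real^{k+1}\times\Real^{n-k}:|z|^2=2k\}.
\]
Thus $\Sph^k$ has radius $\sqrt{2k}$ and $\Gamma_0$ is a hyperplane. The \emph{axis} of $\Gamma_k$ is $\{z=0\}$.

On a shrinker we use the operators
\[
 \cL=\Delta_\Sigma-\tfrac12\,x\cdot\nabla_\Sigma
 \qquad\mbox{and}\qquad
 L=\cL+|A|^2+\tfrac12,
\]
the second of which linearizes the shrinker equation. The following formulas are standard -- see \cite{CMGen}. If $f$ is the restriction of a function on $\Real^{n+1}$, then the shrinker equation gives
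\[
 \cL f=\Delta_{\Real^{n+1}}f-D^2f(\nu,\nu)-\tfrac12\,x\cdot Df.
\]
In particular,
\begin{equation}\label{eqn:square}
 (\cL+1)\,x_j^2=2-2\nu_j^2.
\end{equation}
It also follows that $\cL f$ has polynomial growth when $f$ is a polynomial. Integrating by parts with a cutoff, we obtain
\begin{equation}\label{eqn:sym}
 \int_\Sigma f\,(\cL g)\,\Phi=\int_\Sigma g\,(\cL f)\,\Phi\qquad\mbox{for polynomials $f$ and $g$}.
\end{equation}
Finally, $\Delta_\Sigma\nu=\nabla_\Sigma H-|A|^2\nu$ and $\nabla_\Sigma H=\frac12D_{x^T}\nu$, so
\begin{equation}\label{eqn:normal}
 \cL\nu_j+|A|^2\nu_j=0.
\end{equation}

We say that $\Sigma_i\to\Sigma$ \emph{smoothly with multiplicity one} if, on each compact subset of $\Real^{n+1}$, the $\Sigma_i$ are eventually single normal graphs over $\Sigma$ of functions tending smoothly to zero. We then use these graphs to transfer functions from $\Sigma_i$ to $\Sigma$, and orient the $\Sigma_i$ so that their normals converge. Convergence of measures is always weak*.

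\section{Rigidity of Planes, Cylinders and Spheres}
We begin with the identity \eqref{eqn:intro}.
\begin{lem}\label{lem:identity}
If $\Sigma\subset\Real^{n+1}$ is a shrinker and $1\le j\le n+1$, then
\[
 \int_\Sigma(|x|^2-2n)\,\Phi=0
 \qquad\mbox{and}\qquad
 \int_\Sigma(|x|^2-2n)\,\nu_j^2\,\Phi=0.
\]
\end{lem}
\begin{proof}
Let $f=|x|^2-2n$. Summing \eqref{eqn:square} over $j$ shows that $(\cL+1)f=0$. The first identity is then \eqref{eqn:sym} with $g=1$. Taking $g=x_j^2$ instead gives
\[
 0=\int_\Sigma x_j^2\,\big((\cL+1)f\big)\,\Phi
  =\int_\Sigma f\,\big((\cL+1)x_j^2\big)\,\Phi
  =2\int_\Sigma f\,(1-\nu_j^2)\,\Phi,
\]
and the second identity follows from the first.
\end{proof}

Next we compute the corresponding moment for solutions of \eqref{eqn:normal} on $\Gamma_k$.
\begin{lem}\label{lem:model}
Let $v\in L^2(\Gamma_k,\Phi)$ be a smooth solution of $\cL v+|A|^2v=0$ that is orthogonal in $L^2(\Gamma_k,\Phi)$ to $\nu_1,\dots,\nu_{k+1}$. Then
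\[
 \int_{\Gamma_k}|x|^2v^2\,\Phi=(2n+4)\int_{\Gamma_k}v^2\,\Phi.
\]
\end{lem}
\begin{proof}
The space $L^2(\Gamma_k,\Phi)$ has an orthogonal basis of polynomials $\psi$, each the product of a spherical harmonic of degree $a$ in $z$ and a Hermite polynomial of degree $b$ in $y$. These satisfy $\cL\psi=-\lambda\psi$ with
\[
 \lambda=\frac{a(a+k-1)}{2k}+\frac b2,
\]
where the first term is absent if $k=0$. Since $|A|^2$ is constant, testing the equation for $v$ against cutoffs of $\psi$ shows that $v$ is orthogonal to $\psi$ unless $\lambda=|A|^2$.

If $k=0$, then $|A|^2=0$, so $v$ is constant. It is orthogonal to $\nu_1=\pm1$, so it vanishes. If $k\ge1$, then $|A|^2=\frac12$, so $v$ is a linear function of $(z,y)$. As $\nu=(z/\sqrt{2k},0)$, the orthogonality means that $v$ depends only on $y$. Thus either $v=0$ or, after a rotation of the axis, $v=cy_1$. With respect to $\Phi$, the $y_l$ are independent, $y_l^2$ has mean $2$ and $y_l^4$ has mean $12$. Since $|x|^2=2k+|y|^2$, the ratio of the two integrals is $2k+2(n-k-1)+12/2=2n+4$.
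\end{proof}

The discrepancy between $2n$ and $2n+4$ yields the isolation of $\Gamma_k$. This is the case of the theorem of \cite{CIM} that we need, and we prove it in all dimensions.
\begin{prop}\label{prop:rigid}
Let $\Sigma_i\subset\Real^{n+1}$ be shrinkers with $\cH^n(\Sigma_i\cap B_r)\le Cr^n$ for a fixed $C$ and all $r>0$. If $\Sigma_i\to\Gamma_k$ smoothly with multiplicity one, then $\Sigma_i$ is a rotation of $\Gamma_k$ for all large $i$.
\end{prop}
\begin{proof}
It suffices to prove the conclusion along a subsequence, since the hypotheses hold for every subsequence.

We first choose the axis. Rotate each $\Sigma_i$ so that the symmetric matrix
\[
 Q(\Sigma_i)=\Big(\int_{\Sigma_i}\nu_j\nu_l\,\Phi\Big)_{j,l}
\]
is diagonal with non-increasing diagonal entries. Along a subsequence, the rotated hypersurfaces converge to a rotation $\Gamma$ of $\Gamma_k$, and the area bound gives $Q(\Sigma_i)\to Q(\Gamma)$. So $Q(\Gamma)$ is diagonal, with non-negative and non-increasing diagonal entries. Its kernel is the axis of $\Gamma$, which is therefore spanned by the last $n-k$ coordinate vectors. That is, we still have $\Sigma_i\to\Gamma_k$.

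We claim that, for each $j>k+1$, the function $\nu_j$ vanishes identically on $\Sigma_i$ when $i$ is large. If not, then along a subsequence there are constant multiples $v_i$ of $\nu_j|_{\Sigma_i}$ with
\begin{equation}\label{eqn:vi}
 \int_{\Sigma_i}v_i^2\,\Phi=1,\qquad
 \int_{\Sigma_i}|x|^2v_i^2\,\Phi=2n,\qquad
 \int_{\Sigma_i}v_i\nu_l\,\Phi=0\quad(l\le k+1).
\end{equation}
Here the first equality is a normalization, the second is Lemma \ref{lem:identity}, and the third holds because $Q(\Sigma_i)$ is diagonal. By \eqref{eqn:normal} and interior elliptic estimates, a subsequence of the $v_i$ converges in $C^\infty_{loc}$ to a solution $v$ of $\cL v+|A|^2v=0$ on $\Gamma_k$. The second equality in \eqref{eqn:vi} and the Cauchy-Schwarz inequality give
\[
 \int_{\Sigma_i\setminus B_R}v_i^2\,\Phi\le\frac{2n}{R^2}
 \qquad\mbox{and}\qquad
 \int_{\Sigma_i\setminus B_R}|v_i\nu_l|\,\Phi\le\frac{\sqrt{2n\,\cF[\Sigma_i]}}{R}.
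\]
As $\cF[\Sigma_i]$ is bounded, the first and third equalities in \eqref{eqn:vi} pass to the limit. Lemma \ref{lem:model} and Fatou's lemma now give
\[
 2n+4=\int_{\Gamma_k}|x|^2v^2\,\Phi\le2n.
\]
This contradiction proves the claim.

By the claim, the last $n-k$ coordinate vectors are everywhere tangent to $\Sigma_i$, so $\Sigma_i=P_i\times\Real^{n-k}$ with $P_i\subset\Real^{k+1}$. For large $i$, the set $P_i\cap B_{2\sqrt n}$ is a single graph over the closed manifold $\Sph^k$. This graph is all of $P_i$, because the first identity of Lemma \ref{lem:identity}, applied to a component of $\Sigma_i$, shows that the component meets $\overline B_{\sqrt{2n}}$.

If $k=0$, then $\Sigma_i$ is a hyperplane, and it contains the origin by the shrinker equation. If $k\ge1$, let $w=|z|^2-2k$. Summing \eqref{eqn:square} over $j\le k+1$ gives $\cL w+w=0$ on $P_i$. If $w$ were not identically zero on $P_i$ for infinitely many $i$, then $w/\max_{P_i}|w|$ would subconverge smoothly to a non-zero solution of $\Delta u+u=0$ on $\Sph^k$. There is no such solution, as the eigenvalues of $-\Delta$ on $\Sph^k$ are $0,\frac12,1+\frac1k,\dots$. Hence $P_i=\Sph^k$ for large $i$.
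\end{proof}

To pass from weak to smooth convergence when $n=2$, we use a standard fact about minimal surfaces. It goes back to Choi-Schoen \cite{CS}, Anderson \cite{A} and White \cite{W1}, and the version below is contained in \cite[Theorem 2.1]{W2}.
\begin{thm}\label{thm:cpct}
Let $\Sigma_i$ be properly embedded minimal surfaces in a Riemannian three-manifold, with area and genus uniformly bounded on each compact set. Then a subsequence converges to a smooth, properly embedded minimal surface, and the convergence is smooth, with finite multiplicity, off a locally finite set $S$. Along any component of the limit where the multiplicity is one, the convergence is smooth everywhere.
\end{thm}

As in \cite[Proposition 3.2]{CMCpct} and \cite{BW}, higher multiplicity is excluded by instability. We include the short argument.
\begin{cor}\label{cor:rigid}
Let $\mu_i=\theta_i[\Sigma_i]$, where $\Sigma_i\subset\Real^3$ is a shrinker of genus at most $g_0$ and $\theta_i$ is a locally constant, positive integer valued function on $\Sigma_i$. Assume that $\mu_i(B_r(x))\le C_0r^2$ for all $i$, $x$ and $r$. If $\mu_i\to m[\Gamma_k]$ for an integer $m\ge1$, then $\mu_i$ is a rotation of $m[\Gamma_k]$ for all large $i$.
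\end{cor}
\begin{proof}
Again we are free to pass to subsequences. Apply Theorem \ref{thm:cpct} to the $\Sigma_i$ in the metric $\Phi\,g_{\Real^3}$. Letting $r\to0$ in the area bound shows that $1\le\theta_i\le C_0/\pi$, so the limit surface is the support of $\lim\mu_i$, namely $\Gamma_k$.

Suppose that the convergence $\Sigma_i\to\Gamma_k$ has multiplicity at least two. Over any compact subdomain of the connected surface $\Gamma_k\setminus S$, the sheets of $\Sigma_i$ are eventually disjoint normal graphs, ordered by height. The difference between the top and bottom heights is positive, and it solves a linear elliptic equation whose coefficients converge to those of $L$. Normalize it to equal $1$ at a fixed point. By the Harnack inequality and elliptic estimates, a subsequence converges to a positive solution of $Lh=0$ on $\Gamma_k\setminus S$. For $\eta\in C_c^\infty(\Gamma_k\setminus S)$, multiplying by $\eta^2/h$ and integrating by parts gives
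\[
 \frac12\int_{\Gamma_k}\eta^2\,\Phi
 \le\int_{\Gamma_k}\big(2\eta\,\nabla\eta\cdot\nabla\log h-\eta^2|\nabla\log h|^2\big)\Phi
 \le\int_{\Gamma_k}|\nabla\eta|^2\,\Phi.
\]
Logarithmic cutoffs at the points of $S$ extend the inequality between the outer terms to all $\eta\in C_c^\infty(\Gamma_k)$. Letting $\eta$ increase to $1$ with bounded gradient, we get $\cF[\Gamma_k]\le0$, which is absurd.

Therefore $\Sigma_i\to\Gamma_k$ smoothly with multiplicity one. By Proposition \ref{prop:rigid}, $\Sigma_i$ is a rotation of $\Gamma_k$ for large $i$. In particular it is connected, so $\theta_i$ is a single integer. As $[\Sigma_i]\to[\Gamma_k]$, these integers converge to $m$, and so eventually equal $m$.
\end{proof}

\section{Uniqueness Modulo Rotations}
Let $M_t$ and $(x_0,T)$ be as in Theorem \ref{thm:main}, and consider the rescaled surfaces
\[
 N_s=e^{s/2}\,(M_{T-e^{-s}}-x_0),\qquad s\ge-\log T.
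\]
Since $M_0$ is closed, the monotonicity formula provides a constant $C_0$ so that each $[N_s]$ lies in
\[
 X=\{\mbox{Radon measures $\mu$ on $\Real^3$}:\mu(B_r(x))\le C_0r^2\mbox{ for all $x$ and $r$}\}.
\]
With the weak* topology, $X$ is compact and metrizable. Let $\cT\subset X$ be the set of limits of sequences $[N_{s_i}]$ with $s_i\to\infty$. The elements of $\cT$ are exactly the time $-1$ slices of the tangent flows at $(x_0,T)$, and by self-similarity a tangent flow is determined by this slice. We use Ilmanen's description of these limits \cite[Theorem 2 and Section 4]{I} -- see also \cite[Section 4]{BW} and \cite[Section 2.2]{SWX}.
\begin{thm}\label{thm:ilmanen}
There is a $g_0$, depending only on $M_0$, so that every element of $\cT$ has the form $\theta[\Sigma]$, where $\Sigma$ is a shrinker of genus at most $g_0$ and $\theta$ is a locally constant, positive integer valued function on $\Sigma$.
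\end{thm}

Theorem \ref{thm:main} is now the following statement about $\cT$. We phrase the continuity argument in terms of connectedness, as is also done in \cite[Lemma 2.2]{SWX}.
\begin{prop}
Fix integers $m\ge1$ and $0\le k\le2$, and let $\cO=\{m[O\Gamma_k]:O\in SO(3)\}$. If $\cT$ meets $\cO$, then $\cT\subset\cO$.
\end{prop}
\begin{proof}
The map $s\mapsto[N_s]$ is continuous, so
\[
 \cT=\bigcap_{\sigma}\overline{\{[N_s]:s\ge\sigma\}}
\]
is a nested intersection of compact connected subsets of $X$. Hence $\cT$ is connected. The set $\cT\cap\cO$ is closed in $\cT$ because $SO(3)$ is compact. It is also open in $\cT$: if $\mu_i\in\cT$ converge to $m[O\Gamma_k]$, then, by Theorem \ref{thm:ilmanen}, Corollary \ref{cor:rigid} applies to the images of the $\mu_i$ under $O^{-1}$, and so $\mu_i\in\cO$ for large $i$. Being non-empty, $\cT\cap\cO$ is all of $\cT$.
\end{proof}

\end{document}
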